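# The Selmer criterion for mock plectic invariants, by winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darmon and Fornea showed that their mock plectic invariant is a Selmer class exactly when $L(E/K,1)=0$. We give a short proof that uses no Néron models, component groups or monodromy pairing. The modular parametrization winds each supersingular annulus of $X_0(p)$ around the Tate curve. The winding numbers form a nonzero Hecke eigenfunction, and one of them is the obstruction to being Selmer.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve of prime conductor $p$, so $p\ge 11$. Let $f$ be its newform, with coefficients $a_n$, and let $\mathcal T$ be its $p$-adic Tate module. Let $K$ be an imaginary quadratic field of class number one in which $p$ is inert. These are the hypotheses of [DF, §3]. Put $F=K_p$ and $u=|\mathcal O_K^\times|/2$. Let $H^1_f(F,\mathcal T)$ be the Kummer image of $E(F)\otimes\mathbb Z_p$.

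The mock plectic invariant is a class $\kappa\in H^1(K,\mathcal T)$, whose construction is recalled in §2.

**Theorem** (Darmon–Fornea [DF, Theorems 3.8 and 3.9]).

1. *The class $\operatorname{res}_p\kappa$ lies in $H^1_f(F,\mathcal T)$ if and only if $L(E/K,1)=0$.*
2. *If $L(E/K,1)\neq0$, then $E'(\mathbb Q)$ is finite, where $E'$ is the twist of $E$ by $K$.*

### Previous work

The simplest earlier proof of part 1 that I know is the one sketched in [DF], which rests on Bertolini–Darmon [BD]. It first transfers the question to the component groups of the Néron models of $E$ over an infinite ramified tower [BD, Lemma 6.7]. It then adapts the rigid analytic Gross–Zagier formula [BD, Theorem 5.1]. The proof of that formula describes the component groups of the modular Jacobian by Grothendieck's monodromy pairing. It computes the specializations of Heegner divisors in these groups, using Edixhoven's appendix to [BD], and finally quotes Gross's special value formula.

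Part 2 is also contained in [BD, Corollary 7.2] and in the theorems of Kolyvagin and Kato. Fornea and Gehrmann [FG] extend the construction and the Selmer property to other conductors, and Fornea [Fo] conjectures a criterion for more general classes. We stay in the setting of [DF].

### What is new

The contribution is the proof. It goes directly from the definition of $\kappa$ to an exact formula for its singular part at $p$:
$$\partial\kappa=-m(s_K)\,\lambda .$$
Here $\lambda$ is the anticyclotomic character and $m(s_K)$ is a winding number. There are three steps.

- The norm of $\Delta(pz)/\Delta(z)$ locates the Heegner points (§3).
- The modular parametrization lifts to $\mathbb G_m$ on discs and annuli. This produces $m$, together with its Hecke eigenvalues and its nonvanishing (§4).
- Taking the valuation of Kolyvagin's cocycle gives the formula (§5).

No result of [DF] or [BD] is used. Like the earlier proof, ours quotes Gross's formula, which concerns only Hecke eigenfunctions on a finite set. The whole passage from $\kappa$ to such an eigenfunction is proved here.

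### Results used

Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\mathbb C_p$, and normalize the valuation by $v(p)=1$. Analytic spaces are Berkovich spaces over $\mathbb C_p$.

Write $X=X_0(p)$. Its noncuspidal points are $p$-isogenies $B\to B'$, and the involution $w$ sends an isogeny to its dual. Let $S$ be the set of isomorphism classes of supersingular elliptic curves over $\overline{\mathbb F}_p$. As $p$ is inert, the curve $\mathbb C/\mathcal O_K$ reduces to an element $s_K\in S$.

Besides class field theory and the standard facts needed to define $\kappa$, we use the following.

**(A) Tate uniformization.** Over $F$ we have $E=\mathbb G_m/q^{\mathbb Z}$ with $v(q)>0$. This holds over $\mathbb Q_p$ if $a_p=1$. The map $\mathbb G_m^{\rm an}\to E^{\rm an}$ is a topological covering and a local isomorphism.

**(B) Discs and annuli** ([Be, Ch. 4], [BPR, §2]). Open discs and open annuli are contractible and locally path connected. The valuation of an invertible analytic function is constant on a disc. On an annulus with coordinate $Z$, it is an affine function of $v(Z)$.

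**(C) The reduction of $X$** ([DR, VI.6.9 and VII.2]). Modulo $p$, the curve $X$ consists of two lines, exchanged by $w$, that cross transversally at the supersingular points. Each line contains one cusp.

In analytic terms [BPR, §§3–4], $X^{\rm an}$ is the disjoint union of two points $\xi_0,\xi_\infty$ exchanged by $w$, some open discs, and open annuli $U_s$ for $s\in S$. These satisfy:

- The classical points of $U_s$ are the isogenies whose source reduces to $s$. The two ends of $U_s$ converge to $\xi_0$ and $\xi_\infty$.
- Each disc has $\xi_0$ or $\xi_\infty$ as its boundary point. The cusps $0$ and $\infty$ lie in discs with boundary $\xi_0$ and $\xi_\infty$ respectively. The Fourier parameter $t=e^{2\pi iz}$ is a coordinate identifying the latter with the open unit disc.

**(D) Gross's formula** ([G1]; for all discriminants, [CST, Theorem 1.2]). Suppose that $m:S\to\mathbb Z$ is nonzero and that, for all $s\in S$ and all primes $\ell\ne p$,
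$$\sum_{C\subset s,\ |C|=\ell}m(s/C)=a_\ell\, m(s).\tag{1}$$
Then
$$L(E/K,1)=\frac{8\pi^2\int_{X(\mathbb C)}|f|^2\,dx\,dy}{u^2\sqrt{|\operatorname{disc}K|}}\cdot\frac{m(s_K)^2}{\sum_s 2\,m(s)^2/|\operatorname{Aut}s|}.$$
We have used Deuring's identification of $S$ with the ideal classes of $\operatorname{End}(s_K)\supset\mathcal O_K$. The toric period is the single term $m(s_K)$ because $K$ has class number one.

## 2. The class $\kappa$

This section recalls the construction in [DF].

Let $\varphi:X\to E$ be the modular parametrization with $\varphi(\infty)=0$, multiplied by $|E(\mathbb Q)_{\rm tors}|$ as in [DF]. By the Manin–Drinfeld theorem, $\varphi(0)=0$ too. Functions on points are extended additively to divisors. Write
$$\operatorname{Fib}(B)=\sum_{C\subset B,\ |C|=p}(B\to B/C)$$
for the fibre of $X\to X(1)$ over $B$. Then
$$\varphi(T_\ell P)=a_\ell\varphi(P),\qquad \varphi(wP)=-a_p\varphi(P),\qquad \varphi(\operatorname{Fib}(B))=0.\tag{2}$$
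The first two identities hold because $f$ is an eigenform and $\varphi$ kills the cusps. The third holds because a morphism $X(1)=\mathbb P^1\to E$ is constant.

Let $K_n$ be the ring class field of conductor $p^n$, and put $G_n=\operatorname{Gal}(K_n/K)$. The local reciprocity map at $p$ gives
$$F^\times/\mathbb Q_p^\times\mathcal O_K^\times\ \cong\ G_\infty:=\varprojlim G_n,\qquad\text{where}\quad F^\times/\mathbb Q_p^\times\cong\mathbb Z/(p+1)\times\mathbb Z_p .$$
For $n\geq1$, the extension $K_n/K$ is totally ramified at $p$, of degree $(p+1)p^{n-1}/u$. Fix a continuous surjective homomorphism $\lambda:G_\infty\to\mathbb Z_p$. Modulo $p^{n-1}$ it factors through $G_n$. We also regard $\lambda$ as a character of the absolute Galois group $G_F$, on which it is still surjective.

Put
$$A_n=\mathbb C/(\mathcal O_K+p^{-n}\mathbb Z),\qquad P_n=(A_{n-1}\to A_n).$$
By complex multiplication, $P_n\in X(K_n)$, and the Galois action is induced by the action of $\mathcal O_F^\times$ on $A_0[p^\infty]=F/\mathcal O_F$. The group $\mathcal O_F^\times/(\mathbb Z_p+p^n\mathcal O_F)^\times$ permutes the cyclic subgroups of order $p^n$ simply transitively. This gives the usual identities of divisors
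$$\operatorname{Fib}(A_0)=u\operatorname{Tr}_{K_1/K}P_1,\qquad \operatorname{Fib}(A_n)=wP_n+\operatorname{Tr}_{K_{n+1}/K_n}P_{n+1}\quad(n\ge1).\tag{3}$$

Set $y_n=u\,a_p^n\,\varphi(P_n)$. By (2) and (3), $\operatorname{Tr}_{K_{n+1}/K_n}y_{n+1}=y_n$ and $\operatorname{Tr}_{K_n/K}y_n=0$. Hence the elements
$$D_n=\sum_{\sigma\in G_n}\lambda(\sigma)\,\sigma y_n\ \in\ E(K_n)/p^{n-1}E(K_n)$$
are compatible as $n$ varies and are fixed by $G_n$.

The Galois image on $E[p]$ is $\mathrm{GL}_2(\mathbb F_p)$, since $E$ is semistable and $p\geq 11$ [Ma, Theorem 4]. As $K_n/\mathbb Q$ is Galois and solvable, $E(K_n)[p]=0$. By inflation–restriction, the Kummer class of $D_n$ is the restriction of a unique $\kappa_n\in H^1(K,E[p^{n-1}])$. Define
$$\kappa=\varprojlim\kappa_n\in H^1(K,\mathcal T).$$

This is the invariant $\mathcal Q(\tau)$ of [DF]. They define it as
$$\int_{\bar\tau_p}^{\tau_p}\!\int_{\mathbb P^1(\mathbb Q_p)}\frac{d\mu(x)}{z-x}\,dz=\int\log\alpha\,d\mu,\qquad \alpha=\frac{x-\tau_p}{x-\bar\tau_p}.$$
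The coordinate $\alpha$ identifies $\mathbb P^1(\mathbb Q_p)$ with the norm one group of $F$, that is, with $F^\times/\mathbb Q_p^\times$. The Heegner point measure $\mu$ gives mass $\sigma y_n$ to the coset above $\sigma\in G_n$, and $\log\alpha$ is a nonzero multiple of $\lambda$. So the $D_n$ are the Riemann sums of this integral, up to the constant that [DF] remove by choosing a topological generator.

## 3. Locating the Heegner points

For $P=(\psi:B\to B')$, choose nonzero invariant differentials $\omega,\omega'$ and write $\psi^*\omega'=c\,\omega$. The quantity
$$g(P)=c^{12}\,\Delta(B',\omega')/\Delta(B,\omega)$$
is independent of the choices. It is the classical modular unit $p^{12}\Delta(pz)/\Delta(z)$, which is defined over $\mathbb Q$ and invertible away from the cusps. Put
$$d=\tfrac1{12}\,v(g).$$

**Lemma 1.**

(a) *We have $d(P)+d(wP)=1$ and $d(\operatorname{Fib}(B))=1$.*

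(b) *If $B$ has good reduction and $\ell\ne p$, then $d$ takes the value $d(P)$ at every point of $T_\ell P$.*

(c) *We have $P_n\in U_{s_K}$ and $d(P_n)=1/\big((p+1)p^{n-1}\big)$.*

*Proof.* (a) The identity $\hat\psi\psi=p$ gives $g(P)g(wP)=p^{12}$. The product of $g$ over a fibre is
$$p^{12}\,\Delta(z)^{-p-1}\,\Delta(pz)\prod_{k=0}^{p-1}\Delta\Big(\frac{z+k}p\Big).$$
It is an invertible function on the affine $j$-line, hence constant. Letting $z\to i\infty$ shows that the constant is $p^{12}$.

(b) Choose differentials that generate over the valuation ring. The discriminants are then units, so $d(P)=v(c)$. For a subgroup $C$ of order $\ell$, the isogenies $B\to B/C$ and $B'\to B'/\psi C$ act on such differentials by divisors of $\ell$, which are units. So $\psi$ and the induced isogeny $B/C\to B'/\psi C$ have the same $v(c)$.

(c) In characteristic $p$, a $p$-isogeny from a supersingular curve is the Frobenius, up to isomorphism. Since $j(A_0)\in\mathbb Z$, every $A_n$ therefore reduces to $s_K$.

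As $K_n$ has only one prime above $p$, the conjugates of $P_n$ over $K$ all have the same $d$. Applying $d$ to (3) and using (a) gives
$$1=(p+1)\,d(P_1),\qquad 1=1-d(P_n)+p\,d(P_{n+1}).$$
The formula follows by induction. ∎

The value in (c) is familiar from the theory of quasi-canonical liftings [G2], which we have not needed.

## 4. Winding numbers

By (A), there is a continuous map
$$\nu:E^{\rm an}\to\mathbb R/\mathbb Z,\qquad \beta\bmod q^{\mathbb Z}\ \longmapsto\ v(\beta)/v(q).$$
On $E(\overline F)$ it is a $G_F$-invariant homomorphism.

**Proposition 2.** *There is a nonzero function $m:S\to\mathbb Z$ satisfying (1) such that*
$$\nu(\varphi(P))=m(s)\,d(P)\pmod{\mathbb Z}\qquad\text{for all }P\in U_s.\tag{4}$$

*Proof.* Put $h=\nu\circ\varphi$. On each disc or annulus of (C), the map $\varphi$ lifts through the covering $\mathbb G_m^{\rm an}\to E^{\rm an}$, by contractibility. The lift is an invertible analytic function $\tilde\varphi$, and $\tilde h=v(\tilde\varphi)/v(q)$ is a real-valued lift of $h$.

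*Discs.* By (B), $h$ is constant on each disc. By continuity it takes the same value at the boundary point. Since $\varphi$ kills both cusps, $h(\xi_0)=h(\xi_\infty)=0$. Hence $h=0$ outside the annuli.

*Annuli.* On the disc around $\infty$ we have $g\in p^{12}t^{p-1}(1+t\mathbb Z[[t]])$. Letting $v(t)\to0$ gives $d(\xi_\infty)=1$. Then $d(\xi_0)=0$, because $g\cdot(g\circ w)=p^{12}$.

On $U_s$, both $d$ and $\tilde h$ are affine functions of $v(Z)$, by (B). From one end of the annulus to the other, $d$ runs from $0$ to $1$, while $\tilde h$ runs from one integer to another. Call these integers $k$ and $k+m(s)$. Then $\tilde h=k+m(s)d$, which is (4).

*Nonvanishing.* If $m=0$, then $h=0$ everywhere. This is impossible, because $\varphi$ is surjective and $\nu(q^{1/2})\ne0$.

*Eigenvalues.* Let $P=(B\to B')$ be a classical point of $U_s$. Reduction matches the subgroups of order $\ell$ in $B$ with those in $s$. Apply $\nu$ to $\varphi(T_\ell P)=a_\ell\varphi(P)$. By (4) and Lemma 1(b),
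$$\Big(\sum_C m(s/C)-a_\ell\,m(s)\Big)\,d(P)\in\mathbb Z .$$
Since $d(P)$ takes arbitrarily small positive values, the integer in parentheses is zero. ∎

The map $h$ is a tropicalization of $\varphi$. The general relation between such maps and Jacobians is studied by Baker and Rabinoff [BR]; it is not needed here.

Proposition 2 and Lemma 1(c) give
$$\nu(y_n)=\frac{u\,a_p^n\,m(s_K)}{(p+1)p^{n-1}}=\frac{a_p^n\,m(s_K)}{|G_n|}\pmod{\mathbb Z}.\tag{5}$$
The same formula holds for every conjugate $\sigma y_n$, since $G_F$ surjects onto $G_n$.

## 5. The singular part of $\kappa$

For $M$ a power of $p$, the map $\nu$ sends $E[M]$ onto $\frac1M\mathbb Z/\mathbb Z\cong\mathbb Z/M$ with kernel $\mu_M$. In the limit we get an exact sequence of $G_F$-modules
$$0\to\mathbb Z_p(1)\to\mathcal T\to\mathbb Z_p\to0,\tag{6}$$
and hence a map
$$\partial:H^1(F,\mathcal T)\to\operatorname{Hom}_{\rm cont}(G_F,\mathbb Z_p).$$

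The kernel of $\partial$ is the image of $H^1(F,\mathbb Z_p(1))$, a group spanned over $\mathbb Z_p$ by the Kummer classes of $F^\times$. The map $F^\times\to E(F)$ is surjective and commutes with the Kummer maps. This gives the standard description
$$\ker\partial=H^1_f(F,\mathcal T).\tag{7}$$
We write $\partial\kappa$ for $\partial(\operatorname{res}_p\kappa)$.

**Proposition 3.** *We have $\partial\kappa=-m(s_K)\,\lambda$. Moreover, if $m(s_K)\neq0$, then $a_p=1$.*

*Proof.* We use the Kolyvagin–McCallum cocycle [Mc]. Fix $n$ and put $M=p^{n-1}$. Choose a function $b:G_n\to\mathbb Z$ lifting $\lambda\bmod M$. For $\gamma\in G_K$, acting through $G_n$, define points of $E(K_n)$ by
$$D=\sum_{\sigma\in G_n}b(\sigma)\,\sigma y_n,\qquad R_\gamma=\sum_{\sigma\in G_n}\frac{b(\gamma^{-1}\sigma)-b(\sigma)+b(\gamma)}{M}\,\sigma y_n .$$
The coefficients of $R_\gamma$ are integers because $\lambda$ is a homomorphism. Their sum is $|G_n|\,b(\gamma)/M$.

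Since $y_n$ has trace zero, $MR_\gamma=(\gamma-1)D$. Since $E(K_n)[p]=0$, it follows that $\gamma\mapsto R_\gamma$ is a cocycle that vanishes on $G_{K_n}$. Choose $Q\in E(\overline{\mathbb Q})$ with $MQ=D$. Then
$$\eta(\gamma)=(\gamma-1)Q-R_\gamma$$
is a cocycle with values in $E[M]$. On $G_{K_n}$ it is the Kummer cocycle of $D$, so it represents $\kappa_n$.

Now take $\gamma\in G_F$. As $\nu$ is $G_F$-invariant, it kills $(\gamma-1)Q$. By (5),
$$\nu(\eta(\gamma))=-\nu(R_\gamma)=-\frac{|G_n|\,b(\gamma)}M\cdot\frac{a_p^n\,m(s_K)}{|G_n|}=-\frac{a_p^n\,m(s_K)\,b(\gamma)}M .$$
In other words,
$$\partial\kappa\equiv-a_p^n\,m(s_K)\,\lambda\pmod{p^{n-1}}.$$
Letting $n\to\infty$ through even values gives $\partial\kappa=-m(s_K)\lambda$. Odd values give $\partial\kappa=-a_p\,m(s_K)\lambda$, which proves the second assertion. ∎

## 6. Proof of the Theorem

**Part 1.** The character $\lambda$ is surjective on $G_F$. So by (7) and Proposition 3, $\operatorname{res}_p\kappa$ lies in $H^1_f(F,\mathcal T)$ if and only if $m(s_K)=0$. By Proposition 2, the function $m$ satisfies the hypotheses of (D). Hence $m(s_K)=0$ if and only if $L(E/K,1)=0$. ∎

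**Part 2.** We use Kolyvagin's duality argument, as do [BD] and [DF]. Suppose $L(E/K,1)\neq0$. Then $m(s_K)\ne0$, and so $a_p=1$.

Let $Y\in E(K)$, with Kummer class $\delta Y$, and lift $Y$ to $\beta\in F^\times$. The Weil pairing gives local cup products $\langle\delta Y,\kappa\rangle_{\mathfrak l}\in\mathbb Z_p$ at the places $\mathfrak l$ of $K$. For $\mathfrak l\nmid p$, the $p$-adic completion of $E(K_{\mathfrak l})$ is finite, so the cup product is torsion and hence zero. By global reciprocity, the cup product at $p$ is zero too.

At $p$, the class $\delta Y$ comes from the Kummer class of $\beta$ in $H^1(F,\mathbb Z_p(1))$. The Weil pairing puts the two outer terms of (6) in duality. So by local class field theory [Se, XIV, §1, Proposition 3],
$$0=\langle\delta Y,\kappa\rangle_p=\pm(\partial\kappa)(\operatorname{rec}\beta)=\mp\, m(s_K)\,\lambda(\operatorname{rec}\beta).$$

The kernel of $\lambda\circ\operatorname{rec}$ on $F^\times/\mathbb Q_p^\times$ has order $p+1$, so $\beta^{p+1}\in\mathbb Q_p^\times$. As $a_p=1$, the Tate uniformization is defined over $\mathbb Q_p$. Therefore
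$$(p+1)Y\in E(\mathbb Q_p)\cap E(K)=E(\mathbb Q).$$
The group $E'(\mathbb Q)\cong\{Y\in E(K):\overline Y=-Y\}$ is thus killed by $2(p+1)$, and so it is finite. ∎
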